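\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\DeclareMathOperator{\Div}{div}

\title[Coefficients measurable in one variable]
{A short proof of the $W^2_p$-solvability of elliptic equations with
coefficients measurable in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kim and Krylov on the
solvability in $W^2_p(\bR^d)$, $p>2$, of non-divergence form elliptic
equations whose leading coefficients are measurable in one variable and
VMO in the others. It rests on an energy inequality along the
one-dimensional heat flow and on Vitali's covering lemma. No auxiliary
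elliptic problem is solved in deriving the a priori estimate, and we use
neither interior regularity nor sharp functions, maximal functions, or
singular integrals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the solvability in $W^2_p$ of the equation
\begin{equation}\label{eq}
a^{jk}(x)u_{x^jx^k}(x)+b^j(x)u_{x^j}(x)+c(x)u(x)-\lambda u(x)=f(x)
\quad\text{in}\quad\bR^d,
\end{equation}
where $x=(x^1,x')$, $x'\in\bR^{d-1}$, and no regularity of $a^{jk}$ in
$x^1$ is required.

Ellipticity alone does not give $W^2_p$-estimates, as Ural'tseva's example
\cite{Ur} shows. They do hold for VMO coefficients (see \cite{CFL, Kr07}).
Kim and Krylov \cite{KK} proved that for $p>2$ it is enough to have
$a^{jk}$ measurable in $x^1$ and VMO in $x'$. Later Krylov \cite{Kr09}
allowed the exceptional direction to vary from ball to ball, and Dong
\cite{Do12} reached all $p\in(1,\infty)$ by means of estimates for
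divergence form equations. For those equations see \cite{DK10, BW}, and
\cite{DK11} for a simplified treatment. The subject is surveyed in
\cite{Do20}, and recent weighted results are in \cite{KR}.

All proofs of the Kim--Krylov theorem known to us have three ingredients in
common. Let $\bar L$ be an operator whose coefficients depend only on $x^1$.
First, one solves an equation with $\bar L$ in order to split off from $u$ a
function $h$ satisfying $\bar Lh=0$ in a ball. Second, one proves an
interior H\"older or Lipschitz estimate for some of the second derivatives
of $h$. This is done in \cite{KK} by iterating local $W^2_2$-estimates and
embedding on hyperplanes, and in \cite{Do12} by the Krylov--Safonov
theorem. Third, the resulting mean oscillation estimate is turned into an
$L_p$-estimate by the Fefferman--Stein and Hardy--Littlewood theorems.

Here we prove the theorem in full without any of these ingredients. They
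are replaced with a covering argument and the inequality
\begin{equation}\label{intro}
\int_{\bR^d}|u_{xx}|^2\wedge|u_{xx}|^q\,dx
\le N\int_{\bR^d}|\bar Lu|^2\wedge|\bar Lu|^q\,dx,
\quad u\in C_0^\infty,
\end{equation}
where $2\le q<\infty$ and $\alpha\wedge\beta=\min(\alpha,\beta)$. We obtain
\eqref{intro} by integrating by parts. The minimum is what makes splitting
$u$ unnecessary. Indeed, after freezing the coefficients and multiplying by
a cut-off function, the right-hand side of the equation consists of a term
which is small in $L_2$ and of lower order terms which are bounded in $L_q$
for some $q>p$. Inequality \eqref{intro} accepts both at once. Apart from
calculus, we rely only on the Poincar\'e and Sobolev inequalities in a ball,
the finite Vitali lemma, and the method of continuity. Even the
Calder\'on--Zygmund estimate for the Laplacian is not assumed. On the other
hand, unlike \cite{Do12}, we do not treat $p<2$ or systems.

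Several of the devices below are borrowed. That the first derivatives of
$u$ satisfy divergence form equations when $a=a(x^1)$ was exploited by Dong
\cite{Do12}, whose work is the closest to ours. Lemma \ref{heat} is a form
of a classical identity of Littlewood--Paley theory (see \cite{St}).
Following a convex function of a pair along a flow is the idea behind
Burkholder's inequalities \cite{Bu} and the heat flow method of
\cite{PV, NV}, which was applied to divergence form operators in \cite{DV}
and, in Orlicz spaces, in \cite{KS}. Lemma \ref{cover} is the level set
argument of Caffarelli and Peral \cite{CP} in the form, free of maximal
functions, due to Acerbi and Mingione \cite{AM}. The freezing of
coefficients and the localization follow \cite{Kr07, KK}, and $\lambda$ is
brought in by Agmon's device \cite{Ag}. What appears to be new is the
energy proof of the one-directional estimate in Lemma \ref{direction}, and
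the use of \eqref{intro} in place of a comparison problem. Related
directional estimates, proved by other means, can be found in
\cite{KP, DSK}.

Section \ref{sec main} contains the statements. Inequality \eqref{intro} is
proved in Section \ref{sec model}. Its local version and the covering lemma
are given in Section \ref{sec aux}, and Section \ref{sec proof} completes
the proof of the Kim--Krylov theorem.

\section{Main results}\label{sec main}

We write $u_x$ for the gradient of $u$, $u_{xx}$ for its Hessian, and
$|\cdot|$ for the Euclidean norm of vectors and matrices as well as for
Lebesgue measure. Function spaces and integrals are taken over $\bR^d$
unless another set is shown. The notation $N=N(d,\dots)$ lists the
quantities on which a constant $N$ may depend. Put
$$
L_0u=a^{jk}u_{x^jx^k},\qquad Lu=L_0u+b^ju_{x^j}+cu.
$$
The following two assumptions are those of \cite{KK}.

\begin{assum}\label{ass1}
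The functions $a^{jk}=a^{kj}$, $b^j$, $c$ are real-valued and measurable,
and for some $\delta\in(0,1)$ and $K>0$ we have $|b^j|\le K$, $|c|\le K$,
and
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{jk}(x)\xi^j\xi^k\le\delta^{-1}|\xi|^2,
\qquad x,\xi\in\bR^d.
\end{equation}
\end{assum}

Let $B_r(x)$ and $B'_r(x')$ be the open balls of radius $r$ in $\bR^d$ and
$\bR^{d-1}$; the center is omitted if it is the origin. For $a=(a^{jk})$
define
$$
a^{\#}_R=\sup_{x\in\bR^d}\sup_{r\le R}\frac1{r|B'_r|^2}
\int_{x^1-r}^{x^1+r}\int_{B'_r(x')}\int_{B'_r(x')}
|a(t,y')-a(t,z')|\,dy'\,dz'\,dt
$$
(and $a^\#_R=0$ if $d=1$).

\begin{assum}\label{ass2}
We have $a^{\#}_R\le\omega(R)$ for all $R>0$, where $\omega$ is continuous
on $[0,\infty)$ and $\omega(0)=0$.
\end{assum}

Our goal is the following result, which is Theorem 2.4 of \cite{KK}.

\begin{thm}\label{main}
Let $p\in(2,\infty)$ and let Assumptions \ref{ass1} and \ref{ass2} hold.
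Then there are constants $\lambda_0=\lambda_0(d,\delta,K,p,\omega)$ and
$N=N(d,\delta,p)$ such that, whenever $\lambda\ge\lambda_0$ and
$u\in W^2_p$,
\begin{equation}\label{apriori}
\lambda\|u\|_{L_p}+\sqrt\lambda\|u_x\|_{L_p}+\|u_{xx}\|_{L_p}
\le N\|Lu-\lambda u\|_{L_p}.
\end{equation}
Moreover, for $\lambda\ge\lambda_0$ and $f\in L_p$, equation \eqref{eq} has
exactly one solution in $W^2_p$.
\end{thm}

We derive it from an estimate for coefficients independent of $x'$.

\begin{thm}\label{model}
Let $q\in[2,\infty)$, let Assumption \ref{ass1} hold, and let $a$ depend
only on $x^1$. Then there is a constant $N=N(d,\delta,q)$ such that, for all
$u\in C_0^\infty$,
$$
\int|u_{xx}|^2\wedge|u_{xx}|^q\,dx\le N\int|L_0u|^2\wedge|L_0u|^q\,dx.
$$
\end{thm}

\section{Proof of Theorem \ref{model}}\label{sec model}

We work with a smooth convex substitute for $|z|^2\wedge|z|^q$. For
$r\ge0$ and for $z$ in a Euclidean space of any dimension, set
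$$
\phi(r)=\Big(\frac r{1+r}\Big)^{q-2},\qquad
\Phi(z)=\int_0^{|z|}r\phi(r)\,dr
$$
($\phi\equiv1$ if $q=2$). Since $r/(1+r)$ lies between $(1\wedge r)/2$ and
$1\wedge r$, the functions $\Phi(z)$ and $|z|^2\wedge|z|^q$ are comparable,
with constants depending only on $q$. The gradient of $\Phi$ is
$\phi(|z|)z$, and $0\le r\phi'(r)\le(q-2)\phi(r)$. Hence $\Phi\in C^2$ and
\begin{equation}\label{hess}
\phi(|z|)|\xi|^2\le\Phi_{z^kz^l}(z)\xi^k\xi^l\le(q-1)\phi(|z|)|\xi|^2.
\end{equation}
Also $\phi(\kappa r)\le\kappa^{q-2}\phi(r)$ for $\kappa\ge1$, so that
\begin{equation}\label{doubling}
\begin{gathered}
\Phi(\kappa z)\le\kappa^q\Phi(z)\quad\text{if}\quad\kappa\ge1,\\
\Phi(z)\le2^q\big(\Phi(z_1)+\Phi(z_2)\big)
\quad\text{if}\quad|z|\le|z_1|+|z_2|.
\end{gathered}
\end{equation}

In the next two lemmas an index $j$ is fixed, and $T_t$ is the heat
semigroup acting in the variable $x^j$ alone:
$$
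T_tZ(x)=(4\pi t)^{-1/2}\int_{\bR}Z(x+ye_j)e^{-y^2/(4t)}\,dy,
$$
where $e_j$ is the $j$th basis vector. Introduce
$$
E(Z)=\int_0^\infty\int\phi(|T_tZ|)\,|(T_tZ)_{x^j}|^2\,dx\,dt.
$$

\begin{lem}\label{heat}
If $Z:\bR^d\to\bR^m$ is bounded, measurable, and compactly supported, then
$$
E(Z)\le\int\Phi(Z)\,dx\le(q-1)E(Z).
$$
\end{lem}

\begin{proof}
For $t>0$ the function $V=T_tZ$ is smooth in $(t,x^j)$ and satisfies
$V_t=V_{x^jx^j}$. Together with its derivatives in these two variables, it
decays exponentially in $x^j$ and has bounded support in the remaining
coordinates. Therefore, integrating by parts in $x^j$,
$$
-\frac d{dt}\int\Phi(V)\,dx=\int\Phi_{z^kz^l}(V)V^k_{x^j}V^l_{x^j}\,dx
$$
(no summation in $j$). In $L_2$ we have $V\to Z$ as $t\downarrow0$ and
$V\to0$ as $t\to\infty$. The functional $\int\Phi(V)\,dx$ is continuous on
$L_2$ because $|\Phi_z(z)|\le|z|$. It remains to integrate over
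$t\in(0,\infty)$ and use \eqref{hess}.
\end{proof}

The following lemma is the main step. The matrix $A$ in it need not be
symmetric.

\begin{lem}\label{direction}
Let $A(x)$ be a bounded measurable $d\times d$ matrix, independent of $x^j$,
such that $\xi\cdot A\xi\ge\nu|\xi|^2$ for all $\xi\in\bR^d$, where $\nu>0$.
Let $w\in C_0^\infty$, let $F$ be a bounded measurable vector field with
compact support, and suppose that
$$
\Div(Aw_x)=\Div F
$$
in the sense of distributions. Then
$$
\int\Phi(w_{x^j})\,dx\le N(\nu,q)\int\Phi(F)\,dx.
$$
\end{lem}

\begin{proof}
For $t>0$ set $v=T_tw_{x^j}$ and $G=T_tF$. The operator
$(\partial/\partial x^j)T_t$ is a convolution in $x^j$ with an integrable
kernel, so it commutes with differentiation and with multiplication by $A$.
Applying it to the equation gives $\Div(Av_x)=\Div G_{x^j}$, that is,
$$
\int\psi_x\cdot Av_x\,dx=\int\psi_x\cdot G_{x^j}\,dx,\qquad\psi\in W^1_2.
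$$
We may take $\psi=\Phi'(v)$, since $\Phi'(0)=0$ and $\Phi''$ is bounded.
This yields
$$
\nu\int\Phi''(v)|v_x|^2\,dx\le\int\Phi''(v)|v_x|\,|G_{x^j}|\,dx.
$$
By the Cauchy--Schwarz inequality and \eqref{hess},
\begin{equation}\label{energy}
\nu^2\int\phi(|v|)|v_{x}|^2\,dx\le(q-1)\int\phi(|v|)|G_{x^j}|^2\,dx.
\end{equation}

Now take $\kappa\ge1$ and consider the $\bR^{1+d}$-valued function
$Z=(w_{x^j},\kappa F)$. We have $T_tZ=(v,\kappa G)$, and since $\phi$ is
nondecreasing,
$$
\phi(|v|)|G_{x^j}|^2\le\kappa^{-2}\phi(|T_tZ|)\,|(T_tZ)_{x^j}|^2.
$$
Integrating \eqref{energy} in $t$ we thus find
$\nu^2E(w_{x^j})\le(q-1)\kappa^{-2}E(Z)$. Lemma \ref{heat}, applied to both
sides, and \eqref{doubling} give
\begin{align*}
\int\Phi(w_{x^j})\,dx&\le\frac{(q-1)^2}{\nu^2\kappa^2}\int\Phi(Z)\,dx\\
&\le\frac{2^q(q-1)^2}{\nu^2\kappa^2}
\Big(\int\Phi(w_{x^j})\,dx+\kappa^q\int\Phi(F)\,dx\Big).
\end{align*}
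The assertion follows once $\kappa=\kappa(\nu,q)$ is so large that the last
fraction is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Put $f=L_0u$. In view of \eqref{doubling}, it is enough to show that
\begin{equation}\label{each}
\int\Phi(u_{x^jx^k})\,dx\le N\int\Phi(f)\,dx
\end{equation}
for all $j,k$. After dividing by $a^{11}\in[\delta,\delta^{-1}]$ we may
assume that $a^{11}=1$ and that \eqref{ell} holds with $\delta^2$ in place
of $\delta$. Let $\beta$ be the column $(2a^{1k})_{k\ge2}$, let
$a'=(a^{kl})_{k,l\ge2}$, and set
$$
A=\begin{pmatrix}1&0\\ \beta&a'\end{pmatrix},\qquad
\tilde A=\begin{pmatrix}1&\beta^T\\ 0&\delta^{-2}I\end{pmatrix}.
$$
These matrices depend only on $x^1$, and
$$
\xi\cdot\tilde A\xi\ge\xi\cdot A\xi=\xi\cdot a\xi\ge\delta^2|\xi|^2.
$$
Thus Lemma \ref{direction} is applicable to both of them with any $j\ge2$.

The first row of $A$ is constant, so $\Div(Aw_x)=L_0w$ for smooth $w$. In
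particular, for $w=u_{x^k}$ with $k\ge2$,
$$
\Div(Aw_x)=f_{x^k}=\Div(fe_k).
$$
This proves \eqref{each} for $j,k\ge2$.

Next, for $w=u_{x^1}$ we have $\Div(\tilde Aw_x)=h_{x^1}=\Div(he_1)$, where
$$
h=u_{x^1x^1}+2\sum_{k\ge2}a^{1k}u_{x^1x^k}
+\delta^{-2}\sum_{k\ge2}u_{x^kx^k}.
$$
The difference $h-f$ is a combination, with bounded coefficients, of the
derivatives just estimated. Hence $\int\Phi(h)\,dx\le N\int\Phi(f)\,dx$, and
Lemma \ref{direction} gives \eqref{each} for $k=1$, $j\ge2$. Finally, the
equation $L_0u=f$ expresses $u_{x^1x^1}$ through $f$ and the other second
derivatives, which settles the case $j=k=1$.
\end{proof}

\section{Auxiliary results}\label{sec aux}

For a ball $B$, let $(g)_B$ be the average of $g$ over $B$, and let $nB$ be
the concentric ball whose radius is $n$ times as large. We first localize
Theorem \ref{model}.

\begin{lem}\label{local}
Let $2\le s<q<\infty$ and $1/s-1/q<1/d$. Let
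$\bar Lu=\bar a^{jk}(x^1)u_{x^jx^k}$, where $\bar a$ is measurable,
symmetric, and satisfies \eqref{ell}. Then, for any $u\in C_0^\infty$, any
ball $B$, and any $\tau>0$,
$$
\frac{|B\cap\{|u_{xx}|\ge\tau\}|}{|B|}
\le N\tau^{-2}\big(|\bar Lu|^2\big)_{2B}
+N\tau^{-q}\big(|u_{xx}|^s\big)_{2B}^{q/s},
$$
where $N=N(d,\delta,s,q)$.
\end{lem}

\begin{proof}
If $B=B_r(x_0)$, passing to $\tau^{-1}r^{-2}u(x_0+rx)$ and
$\bar a(x_0^1+rx^1)$ reduces the matter to $B=B_1$, $\tau=1$. Subtract from
$u$ an affine function so that the resulting function $v$ and its gradient
have zero averages over $B_2$. By the Sobolev embedding theorem and two
applications of Poincar\'e's inequality,
\begin{equation}\label{sob}
\|v\|_{W^1_q(B_2)}\le N\|v\|_{W^2_s(B_2)}\le N\|u_{xx}\|_{L_s(B_2)}.
\end{equation}
Take $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$.
Then $(\zeta v)_{xx}=u_{xx}$ in $B_1$, and
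$$
|\bar L(\zeta v)|\le|\bar Lu|+N(|v|+|v_x|).
$$
For $\alpha,\beta\ge0$ we have
$(\alpha+\beta)^2\wedge(\alpha+\beta)^q\le(2\alpha)^2+(2\beta)^q$. Therefore
Theorem \ref{model}, applied to $\zeta v$, shows that
$$
|B_1\cap\{|u_{xx}|\ge1\}|
\le N\int_{B_2}|\bar Lu|^2\,dx+N\|v\|^q_{W^1_q(B_2)}.
$$
Together with \eqref{sob} this proves the lemma.
\end{proof}

The second lemma does not involve any equation (cf.\ \cite{CP, AM}). We use
Vitali's lemma in the following form: every finite family of balls contains
disjoint balls $B^{(i)}$ such that the balls $3B^{(i)}$ cover the union of
the family.

\begin{lem}\label{cover}
Let $1\le s<p<\infty$, $\kappa\ge2$, and $\varepsilon>0$. Let
$0\le U\le g$, where $U$ is continuous and $g$ is bounded, measurable, and
compactly supported. Suppose that, for all $t>0$ and all balls $B$,
\begin{equation}\label{density}
(g^s)_{2B}\le t^s\quad\Longrightarrow\quad
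|B\cap\{U\ge\kappa t\}|\le\varepsilon|B|.
\end{equation}
Then $\|U\|_{L_p}^p\le N(d,p,s)\,\varepsilon\kappa^p\|g\|^p_{L_p}$.
\end{lem}

\begin{proof}
Fix $t>0$ and let $x$ be a point of the compact set
$\Gamma=\{U\ge\kappa t\}$. The average $(g^s)_{B_r(x)}$ is continuous in
$r$, exceeds $t^s$ for small $r$, and tends to zero as $r\to\infty$. Let
$r(x)$ be the largest $r$ for which it equals $t^s$. Finitely many of the
balls $B_{r(x)}(x)$ cover $\Gamma$, and among them we choose disjoint
$B^{(i)}$ such that the $3B^{(i)}$ cover $\Gamma$. By the maximality of
$r(x)$ we have $(g^s)_{6B^{(i)}}\le t^s$, so \eqref{density} applies to
$3B^{(i)}$. Furthermore,
$$
t^s|B^{(i)}|=\int_{B^{(i)}}g^s\,dx
\le\int_{B^{(i)}\cap\{g>t/2\}}g^s\,dx+\frac12t^s|B^{(i)}|.
$$
It follows that
$$
|\{U\ge\kappa t\}|\le3^d\varepsilon\sum_i|B^{(i)}|
\le2\cdot3^d\varepsilon\,t^{-s}\int_{\{g>t/2\}}g^s\,dx.
$$
Multiply by $pt^{p-1}$ and integrate over $t\in(0,\infty)$. On the left we
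get $\kappa^{-p}\|U\|^p_{L_p}$. On the right, since $p>s$, we get
$N\varepsilon\|g\|^p_{L_p}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Assumption \ref{ass1} is in force throughout this section. We begin with
functions of small support.

\begin{thm}\label{small}
For any $p\in(2,\infty)$ there are positive constants $\gamma$ and $N$,
depending only on $d,\delta,p$, such that, if $a^\#_R\le\gamma$,
$x_0\in\bR^d$, and $u\in C_0^\infty(B_R(x_0))$, then
\begin{equation}\label{small est}
\|u_{xx}\|_{L_p}\le N\|L_0u\|_{L_p}.
\end{equation}
\end{thm}

\begin{proof}
Fix $s$ and $q$, depending only on $d$ and $p$, such that $2<s<p<q$ and
$1/s-1/q<1/d$. For a number $\kappa\ge2$ to be chosen later, define $\gamma$
and $g$ by
$$
\gamma^{1-2/s}=\kappa^{-q},\qquad g=|u_{xx}|+\kappa^{q/2}|L_0u|.
$$
The constants $N$ below depend only on $d,\delta,p$. We claim that
\eqref{density} holds with $U=|u_{xx}|$ and $\varepsilon=N\kappa^{-q}$.

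Suppose that $(g^s)_{2B}\le t^s$. Of the two balls $2B$ and $B_R(x_0)$, let
$B_r(z)$ be one with the smaller radius. Let $\bar a(x^1)$ be the average of
$a(x^1,\cdot)$ over $B'_r(z')$, and let $\bar L$ be the corresponding
operator. Since $r\le R$ and $B_r(z)\subset(z^1-r,z^1+r)\times B'_r(z')$,
\begin{equation}\label{freeze}
\int_{2B\cap B_R(x_0)}|a-\bar a|\,dx\le\int_{B_r(z)}|a-\bar a|\,dx
\le r|B'_r|\,a^\#_R\le N\gamma|2B|.
\end{equation}
The matrix $a-\bar a$ is bounded and $u$ vanishes outside $B_R(x_0)$. Hence,
by H\"older's inequality,
$$
\big(|\bar Lu|^2\big)_{2B}
\le2\big(|L_0u|^s\big)^{2/s}_{2B}
+N\gamma^{1-2/s}\big(|u_{xx}|^s\big)^{2/s}_{2B}
\le N\kappa^{-q}t^2.
$$
Lemma \ref{local} with $\tau=\kappa t$ now gives
$|B\cap\{|u_{xx}|\ge\kappa t\}|\le N\kappa^{-q}|B|$, as claimed.

By Lemma \ref{cover},
$$
\|u_{xx}\|_{L_p}\le N_1\kappa^{1-q/p}
\big(\|u_{xx}\|_{L_p}+\kappa^{q/2}\|L_0u\|_{L_p}\big),
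$$
where $N_1=N_1(d,\delta,p)$. As $q>p$, we can choose $\kappa$ so that
$N_1\kappa^{1-q/p}\le1/2$. This determines $\gamma$ and proves
\eqref{small est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We remove the restriction on the support and introduce $\lambda$ in a single
step. In $\bR^{d+1}=\{(x,y):x\in\bR^d,\ y\in\bR\}$ consider the operator
$\hat L=L_0+\partial^2/\partial y^2$. Its matrix $\hat a$ satisfies
\eqref{ell}. A ball of radius $r$ in the variables $(x',y)$ lies in the
product of a ball of radius $r$ in $x'$ and an interval of length $2r$, so
that $\hat a^\#_R\le N(d)\omega(R)$. Thus there is $R=R(d,\delta,p,\omega)$
for which Theorem \ref{small} applies to $\hat L$. It also applies to
complex-valued functions, by taking real and imaginary parts.

Fix $\zeta\in C_0^\infty(\bR^{d+1})$ supported in an open ball of radius $R$
and having unit $L_p(\bR^{d+1})$-norm. For $u\in C_0^\infty$,
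$\lambda\ge1$, and $z\in\bR^d$ set
$$
v(x,y)=u(x)e^{\mathrm i\sqrt\lambda\,y},\qquad\zeta^z(x,y)=\zeta(x-z,y).
$$
Let $D$ denote differentiation in $(x,y)$. Estimate \eqref{small est} for
$\zeta^zv$ and the product rule give
\begin{multline}\label{agmon}
\int_{\bR^{d+1}}|\zeta^z|^p|D^2v|^p\,dx\,dy
\le N\int_{\bR^{d+1}}|\zeta^z|^p|\hat Lv|^p\,dx\,dy\\
+N\int_{\bR^{d+1}}\big(|D\zeta^z|^p|Dv|^p+|D^2\zeta^z|^p|v|^p\big)\,dx\,dy
\end{multline}
with $N=N(d,\delta,p)$. None of the functions
\begin{gather*}
|v|=|u|,\qquad|Dv|^2=|u_x|^2+\lambda|u|^2,\qquad
|\hat Lv|=|L_0u-\lambda u|,\\
|D^2v|^2=|u_{xx}|^2+2\lambda|u_x|^2+\lambda^2|u|^2
\end{gather*}
depends on $y$. Therefore, when \eqref{agmon} is integrated over
$z\in\bR^d$, the integration in $(z,y)$ turns the factors containing $\zeta$
into constants. We also have $|Lu-L_0u|\le N(d,K)(|u_x|+|u|)$. Denoting by
$J$ the left-hand side of \eqref{apriori}, we conclude that
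\begin{align*}
J&\le N\|Lu-\lambda u\|_{L_p}
+N_2\big(\|u_x\|_{L_p}+\sqrt\lambda\|u\|_{L_p}\big)\\
&\le N\|Lu-\lambda u\|_{L_p}+N_2\lambda^{-1/2}J,
\end{align*}
where $N=N(d,\delta,p)$ and $N_2=N_2(d,\delta,K,p,\omega)$. This proves
\eqref{apriori} for $\lambda\ge\lambda_0:=1+4N_2^2$ and $u\in C_0^\infty$,
and by density for all $u\in W^2_p$. Uniqueness follows.

To prove existence, observe that the operators $\theta L+(1-\theta)\Delta$,
$\theta\in[0,1]$, satisfy Assumptions \ref{ass1} and \ref{ass2} with the
same $\delta$, $K$, and $\omega$. Hence \eqref{apriori} holds for all of
them, and by the method of continuity we need only check that
$\Delta-\lambda$ maps $W^2_p$ onto $L_p$. Its range is closed owing to
\eqref{apriori}. The range also contains every $f\in C_0^\infty$, which is
the image of $-\int_0^\infty e^{-\lambda t}e^{t\Delta}f\,dt\in W^2_p$. So it
is all of $L_p$.
\end{proof}

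\begin{rem}
If $a$ depends only on $x^1$, Theorem \ref{model} with $q=2$ gives
\eqref{small est} for $p=2$ and any $R$. The last proof then shows that for
such $a$ Theorem \ref{main} holds with $p=2$ as well. This is Theorem 2.5 of
\cite{KK}, which goes back to \cite{Ch}. We thus have both of the results
from which the Dirichlet, Neumann, and oblique derivative problems in a half
space are solved in \cite{KK} by reflection.
\end{rem}

\begin{rem}
Lemma \ref{local} estimates the whole Hessian, so by rotation it is also
true for coefficients $\bar a(e\cdot x)$, where $e$ is any unit vector. The
oscillation of $a$ enters the proof of Theorem \ref{small} only through
\eqref{freeze}. Consequently, Assumption \ref{ass2} can be replaced with the
following one: for each ball $B$ of radius at most $R_0$ there are a unit
vector $e$ and a matrix $\bar a$ as in Lemma \ref{local} such that
$$
\int_B|a(x)-\bar a(e\cdot x)|\,dx\le\gamma_0|B|,
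$$
where $\gamma_0=\gamma_0(d,\delta,p)>0$ is small enough. This condition
passes from $a$ to $\hat a$ with $N(d)\gamma_0$ in place of $\gamma_0$, and
$\lambda_0$ then depends on $R_0$ instead of $\omega$. In this way we
recover the main result of \cite{Kr09} in the case where the local changes
of variables are rotations.
\end{rem}

\end{document}
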